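\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sH}{\mathsf H}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\se}{\mathsf e}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\subjclass[2020]{Primary: 37A40, 43A46; Secondary: 22A25, 54H11, 60G30, 46B45}
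\keywords{eigenvalue groups; nonsingular transformations; saturated subgroups;
Polishable subgroups; groups of quasi-invariance}

\begin{document}

\title[Saturation, Polishability and eigenvalue groups]
{Saturation and Polishability do not characterize eigenvalue groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $L^\infty$-eigenvalues of an ergodic nonsingular transformation form a
$\sigma$-compact, saturated, Polishable subgroup of the circle. Whether every
such subgroup arises in this way is an open problem stemming from the work of
Host, M\'ela and Parreau. We give a negative answer, by means of two examples.

The first is the group of quasi-invariance of a measure which is equivalent or
singular to each of its translates, and its Polish group does not embed into any
countable product of eigenvalue groups. The second is topologically isomorphic to
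an eigenvalue group, but it is not the group of eigenvalues of any nonsingular
transformation, ergodic or not. We also prove that every saturated Polishable
subgroup is unitarily representable, and we determine which subgroups modelled on
Banach sequence spaces are saturated.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the subgroups of the circle $\T:=\R/\Z$ which occur as point
spectra in nonsingular dynamics. For $x\in\T$, let $\|x\|$ be the distance from
$x$ to $0$ and put $\chi(x):=e^{2\pi ix}$. The set of nonnegative integers is
$\omega$. By a \emph{transformation} we mean an invertible nonsingular map $T$ of
a standard probability space $(X,m)$, and we set
\[
\se(T):=\{t\in\T: f\circ T=\chi(t)f\text{ for some measurable }f
\text{ with }|f|=1\}.
\]
An \emph{eigenvalue group} is a group $\se(T)$ with $T$ ergodic. If $\mu$ is a
Borel probability measure on $\T$ and $\mu_t$ is its translate by $t$, then
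$\sQ(\mu):=\{t:\mu_t\sim\mu\}$ is its \emph{group of quasi-invariance}.

A subgroup $H$ of $\T$ is \emph{Polishable} if it carries a Polish group topology
for which the inclusion into $\T$ is continuous. Then $H$ is Borel, the two
topologies on $H$ have the same Borel sets, and the Polish one is unique
\cite[Theorems 9.10 and 15.1]{Kec}. Whenever we speak of $H$ as a topological
group, we mean this topology. For a complex measure $\nu$ on $\T$ we write
$\hat\nu(n):=\int\chi(nx)\,d\nu(x)$.

\begin{definition}\label{def:sat}
A Borel subgroup $H$ of $\T$ is \emph{saturated} if
$|\nu(H)|\le\sup_{n\in\Z}|\hat\nu(n)|$ for every complex Borel measure $\nu$ on
$\T$.
\end{definition}

For proper subgroups, replacing the supremum by $\limsup_{n\to+\infty}$ gives the
same notion, see Remark \ref{rmk:limsup}.

\subsection{Literature}
If an ergodic $T$ preserves a probability measure, then $\se(T)$ is countable,
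and all countable subgroups occur. The first uncountable eigenvalue groups are due
to Osikawa \cite{Osi}. The general theory was developed by Schmidt \cite{Sch},
M\'ela \cite{Mel}, Aaronson and Nadkarni \cite{AN}, and Host, M\'ela and Parreau
\cite{HMP}, among others. We recall three of its results; see also
\cite{DS,Gab}.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F1} Every eigenvalue group is $\sigma$-compact in $\T$, saturated and
Polishable \cite{Mel,HMP}.
\item\label{F2} Every \emph{$H_2$-group}, that is, every group of the form
$\{x:\sum_jw_j|1-\chi(n_jx)|^2<\infty\}$ with $w_j\ge0$ and positive integers
$n_j$, is an eigenvalue group \cite{HMP}.
\item\label{F3} If $\mu$ is ergodic under $\sQ(\mu)$, then every translate of
$\mu$ is equivalent or singular to $\mu$, and $\sQ(\mu)$ is an eigenvalue group
\cite{AN,HMP}.
\end{enumerate}
The converse of \ref{F1} would describe eigenvalue groups without any reference
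to dynamics. It is recorded as open in the section on spectral theory of the
survey by Danilenko and Silva \cite{DS}.

\begin{problem}\label{prob}
Is every $\sigma$-compact, saturated, Polishable subgroup of $\T$ an eigenvalue
group?
\end{problem}

Our approach comes from a paper of Leonetti \cite{Leo} on the subgroups
$\{x:\mathcal I\text{-}\lim_na_nx=0\}$, where $\mathcal I$ is an ideal on
$\omega$; eigenvalues and saturation are not considered there. He obtains
Polishable subgroups by pulling back a Polish group of sequences along
$x\mapsto(a_nx)$. He then tests the unique Polish topology on sums of well
separated ``bumps'', which are tiny in $\T$ but have a prescribed size in the
Polish group; see \cite[Theorems 2.11 and 2.19, Propositions 2.15 and 2.17]{Leo}.
We apply this test to $\se(T)$, where the eigenfunctions of separated bumps turn
out to be nearly independent. Saturation imposes no such independence.

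\subsection{Objectives and Plan}
Our goal is to solve Problem \ref{prob} and to see what saturation does imply. We
prove the following.
\begin{enumerate}[label={\rm(\alph*)}]
\item The answer to Problem \ref{prob} is negative. If $(A_i:i\in\omega)$ is a
partition of $\omega$ into infinite sets, then
\[
\Big\{x\in\T:\sum_{i\in\omega}\Big(\sum_{n\in A_i}\|2^{n^2}x\|^2\Big)^{1/2}
<\infty\Big\}
\]
is a counterexample, and it is even a group of quasi-invariance (Theorem
\ref{thm:first}).
\item The answer stays negative if one assumes that the subgroup is topologically
isomorphic to an eigenvalue group, and also allows non-ergodic transformations
(Theorem \ref{thm:second}).
\item Every saturated Polishable subgroup embeds topologically into the unitary
group of $\ell^2$ (Theorem \ref{thm:unitary}).
\item The subgroup modelled on a Banach sequence space $E$ is saturated if and
only if $E$ embeds into $L^0$ (Theorem \ref{thm:lattice}). For
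$E=\ell^p(\ell^r)$ it is saturated exactly when $p\le r\le2$, and it is an
eigenvalue group exactly when $p=r\le2$ (Theorem \ref{thm:mixed}).
\end{enumerate}
The statements are in Sections \ref{sec:main} and \ref{sec:ex}, their proofs are
in Sections \ref{sec:proofs} and \ref{sec:proofsex}, and Section \ref{sec:open}
contains three questions.

\section{Main results}\label{sec:main}

\subsection{An obstruction for eigenvalue groups}
The next property says that if sums along each row of an array are small, then
some sum across the rows is small. It is in the spirit of the asymptotic theory
of Banach spaces.

\begin{definition}
An abelian topological group $G$ has the \emph{diagonal property} if for every
neighborhood $V$ of $0$ there is a neighborhood $W$ of $0$ such that the
following holds for all $N\ge1$. If $(x_{i,j}:i<N,\ j\in\omega)$ is an array in
$G$ with
\begin{equation}\label{eq:rows}
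\sum_{l<2N}(-1)^lx_{i,j_l}\in W\quad\text{for all }i<N\text{ and }
j_0<\dots<j_{2N-1},
\end{equation}
then $\sum_{i<N}(x_{i,j_i}-x_{i,j_i'})\in V$ for some indices $j_i<j_i'$.
\end{definition}

\begin{theorem}\label{thm:diagonal}
Every topological subgroup of a countable product of eigenvalue groups has the
diagonal property.
\end{theorem}

\subsection{Saturated Polishable subgroups}
A topological group is \emph{unitarily representable} if it is topologically
isomorphic to a subgroup of the unitary group of $\ell^2$ with the strong operator
topology. By the spectral theorem, an abelian group has this property if and only
if it embeds into the group $L^0([0,1],S^1)$ of unimodular functions, with
convergence in measure.

Eigenvalue groups are unitarily representable, so one might look for a
counterexample among groups which are not. There is none.

\begin{theorem}\label{thm:unitary}
Every saturated Polishable subgroup of $\T$ is unitarily representable.
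\end{theorem}

\subsection{Subgroups modelled on sequence spaces}
By a \emph{sequence space} we mean a Banach space $E\subseteq\R^\omega$ in which
the unit vectors $(u_n)$ form a normalized $1$-unconditional basis. Thus
$\ell^1\subseteq E\subseteq c_0$ and $\|a\|_\infty\le\|a\|_E\le\|a\|_1$. Put
$q_n:=2^{n^2}$ and
\[
\sH(E):=\{x\in\T:(\|q_nx\|)_{n}\in E\},\qquad
|x|_E:=\big\|(\|q_nx\|)_{n}\big\|_E.
\]
This is a proper Polishable subgroup of $\T$ (Lemma \ref{lem:digits}). The cases
$E=\ell^p$ and $E=c_0$ have been studied in \cite{AN,HMP,Gab}. We say that $E$
\emph{embeds into $L^0$} if it is linearly homeomorphic to a space of real random
variables with convergence in probability.

\begin{theorem}\label{thm:lattice}
For a sequence space $E$, the following are equivalent\textup{:}
\begin{enumerate}
\item\label{L1} $\sH(E)$ is saturated\textup{;}
\item\label{L2} $\sH(E)$ is unitarily representable\textup{;}
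\item\label{L3} $E$ embeds into $L^0$\textup{;}
\item\label{L4} there is a probability measure $\mu$ on $\T$ with $\mu_t\sim\mu$
for $t\in\sH(E)$ and $\mu_t\perp\mu$ for $t\notin\sH(E)$\textup{;}
\item\label{L5} $\sH(E)$ is a group of quasi-invariance.
\end{enumerate}
\end{theorem}

The equivalence of \ref{L2} and \ref{L3} parallels the results of Aharoni, Maurey
and Mityagin \cite{AMM} on positive definite functions on Banach spaces.

\subsection{Two counterexamples}
Fix a partition $(A_i:i\in\omega)$ of $\omega$ into infinite sets. For
$1\le p,r<\infty$, let $\ell^p(\ell^r)$ be the sequence space with norm
$\big(\sum_i(\sum_{n\in A_i}|a_n|^r)^{p/r}\big)^{1/p}$, and write
$\sH_{p,r}:=\sH(\ell^p(\ell^r))$.

\begin{theorem}\label{thm:first}
Let $1\le p<r\le2$. Then $\sH_{p,r}$ is a proper, $\sigma$-compact, saturated,
Polishable subgroup of $\T$ which is not an eigenvalue group. Moreover\textup{:}
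\begin{enumerate}
\item $\sH_{p,r}=\sQ(\mu)$ for a measure $\mu$ which is equivalent or singular to
each of its translates\textup{;}
\item $\sH_{p,r}$ does not embed topologically into a countable product of
eigenvalue groups, and it is not a countable intersection of eigenvalue groups.
\end{enumerate}
\end{theorem}

This solves Problem \ref{prob}. It also shows that, in \ref{F3}, ergodicity cannot
be weakened to the dichotomy for translates. In view of this example one could
try to repair the converse of \ref{F1} by adding the diagonal property, or by
giving up ergodicity. Both attempts fail.

\begin{theorem}\label{thm:second}
There is a proper, $\sigma$-compact, saturated, Polishable subgroup $H$ of $\T$
such that\textup{:}
\begin{enumerate}
\item $H$ is topologically isomorphic to an eigenvalue group\textup{;}
\item $H\ne\se(T)$ for every transformation $T$, ergodic or not, and $H$ is not a
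group of quasi-invariance.
\end{enumerate}
\end{theorem}

Hence no property of the Polish group alone can be added to \ref{F1} so as to
obtain a characterization.

\section{Examples and Applications}\label{sec:ex}

\subsection{Examples: Mixed norms}
For the groups $\sH_{p,r}$, the gap between saturated groups and eigenvalue groups
can be computed exactly.

\begin{theorem}\label{thm:mixed}
Let $1\le p,r<\infty$. Then $\sH_{p,r}$ is $\sigma$-compact and Polishable,
and\textup{:}
\begin{enumerate}
\item it is saturated if and only if $p\le r\le2$\textup{;}
\item it is an eigenvalue group if and only if $p=r\le2$.
\end{enumerate}
\end{theorem}

The restriction $p\le r\le2$ is familiar from the theory of subspaces of $L^1$
and $L^0$, cf. \cite{Kal,RS}. We include a short proof of what we need.

\subsection{Applications}
A subgroup is \emph{characterized} if it equals $\{x:\|a_nx\|\to0\}$ for some
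integer sequence $(a_n)$. It is known that characterized groups such as $\sH(c_0)$
are not saturated, see \cite{HMP,Gab}. Theorem \ref{thm:unitary} and Leonetti's
dichotomy extend this to all uncountable proper ones.

\begin{corollary}\label{cor:char}
A proper characterized subgroup of $\T$ is saturated if and only if it is
countable.
\end{corollary}

\section{Proofs of Results from Section \ref{sec:main}}\label{sec:proofs}

We use freely that $8\|x\|^2\le1-\cos2\pi x\le2\pi^2\|x\|^2$. Let $\cP$ be the set
of functions $\sum_{n\in\omega}p_n\cos2\pi nx$ with $p_n\ge0$ and $\sum_np_n=1$.
These are the real continuous positive definite functions on $\T$ with value $1$
at $0$. The set $\cP$ is closed under products and averages, and
$|\int P\,d\nu|\le\sup_n|\hat\nu(n)|$ for $P\in\cP$. By dominated convergence, we
get the following criterion.
\begin{itemize}
\item[$(\ast)$] If $\one_H$ is an iterated pointwise limit of sequences in $\cP$,
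then $H$ is saturated.
\end{itemize}

\begin{remark}\label{rmk:limsup}
Let $H$ be a proper saturated subgroup, let $\nu$ be a complex measure, and put
$\sigma:=\one_H|\nu|$. As $H$ is Lebesgue null, we may delete finitely many
Fourier coefficients of $\sigma$ without changing $\sigma(H)$. So
$|\hat\sigma(n_k)|\to\sigma(\T)$ for some $n_k\to+\infty$. Taking differences along
a subsequence, we find $m_k\to+\infty$ with $\chi(m_kx)\to1$ in $L^1(\sigma)$. By
the Hahn--Banach theorem, $\one_H$ can be approximated in $L^1(|\nu|)$ by
absolutely convex combinations of characters. Multiplying such a combination by
$\chi(m_kx)$ and letting $k\to\infty$ gives
$|\nu(H)|\le\limsup_{n\to+\infty}|\hat\nu(n)|$.
\end{remark}

Let $T$ be a transformation and let $m=\int m_y\,d\PP(y)$ be the disintegration of
$m$ over the invariant $\sigma$-algebra. Almost every $m_y$ is nonsingular and
ergodic for $T$, see \cite[Chapter 1]{Aar}. For $t\in\se(T)$, a unimodular
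eigenfunction $f_t$ is unique up to an invariant factor. Hence
\[
\Phi_t(y):=\Big|\int f_t\,dm_y\Big|\in[0,1]
\]
is well defined almost everywhere. If $T$ is ergodic, then $\Phi_t$ is a number.

In the next lemma, item (i) is classical, item (iii) is a form of the standard
fact that almost invariant functions are asymptotically independent of any fixed
function, and item (iv) is the argument behind \ref{F3}.

\begin{lemma}\label{lem:Phi}
Let $T$ be a transformation.
\begin{enumerate}
\item The group $\se(T)$ is Polishable and unitarily representable. The sets
$\{t:\EE\Phi_t>1-\varepsilon\}$ form a base of neighborhoods of $0$.
\item We have $1-\Phi_{Mt}\le M^2(1-\Phi_t)$ for $t\in\se(T)$ and $M\in\omega$.
\item If $x,z_k\in\se(T)$ and $z_k\to0$ in $\T$, then
$\Phi_{x+z_k}-\Phi_x\Phi_{z_k}\to0$ almost everywhere.
\item Every group $\sQ(\mu)$ equals $\se(S)$ for some transformation $S$, not
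necessarily ergodic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $f\mapsto\bar f\cdot(f\circ T)$ is continuous on $L^0(m,S^1)$. So the
unimodular eigenfunctions form a closed subgroup, on which the eigenvalue is a
continuous homomorphism. Its kernel consists of the invariant functions, and the
quotient topology on $\se(T)$ is Polish. The squared $L^2$-distance from $f_t$ to
the kernel is $2-2\EE\Phi_t$, which gives the base. Finally,
$t\mapsto f_t\otimes\bar f_t$ is a homomorphism into the unimodular functions on
$(X^2,\int m_y\otimes m_y\,d\PP)$. It is a topological embedding because the
integral of $f_t\otimes\bar f_t$ is $\EE\Phi_t^2$.

(ii) Use $2-2\Phi_t(y)=\min_{|c|=1}\|f_t-c\|^2_{L^2(m_y)}$ and
$|f_t^M-c^M|\le M|f_t-c|$.

(iii) Only countably many eigenfunctions are involved, so we may work in one
ergodic component $m_y$. The functions $g_k:=f_{z_k}-\int f_{z_k}\,dm_y$ are
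bounded by $2$, and $\|g_k\circ T-g_k\|_\infty=|\chi(z_k)-1|\to0$. Composition
with $T$ is weak$^*$ continuous on $L^\infty(m_y)$. So every weak$^*$ cluster
point of $(g_k)$ is invariant with integral $0$, hence it vanishes. Therefore
$\int f_xg_k\,dm_y\to0$. This suffices, since $f_xf_{z_k}$ is an eigenfunction for
$x+z_k$.

(iv) On $L^2(\mu)$, let $M$ be multiplication by $\chi$ and, for $t\in\sQ(\mu)$,
let $U_th:=\sqrt{d\mu_t/d\mu}\;h(\cdot-t)$. Then $MU_tM^*=\chi(t)U_t$. The
commuting unitaries $U_t$ generate a von Neumann algebra isomorphic to some
$L^\infty(X,m)$, on which conjugation by $M$ is given by a transformation $S$.
Clearly $\sQ(\mu)\subseteq\se(S)$. Conversely, if a unitary $U$ satisfies
$MUM^*=\chi(t)U$, then $U^*MU=\chi(t)M$. Comparing spectral measure classes gives
$\mu_t\sim\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagonal}]
Let $G$ be a subgroup of $\prod_n\se(T_n)$, with all $T_n$ ergodic, and let $V$ be
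a neighborhood of $0$ in $G$. Write $\Phi^{(n)}$ for the function attached to
$T_n$. By Lemma \ref{lem:Phi}(i), there are $M\in\omega$ and $\varepsilon>0$ such
that
\[
\Phi(x):=\prod_{n<M}\Phi^{(n)}_{x(n)}
\]
satisfies $\{\Phi>1-2\varepsilon\}\subseteq V$. Moreover,
$W:=\{\Phi>1-\varepsilon\}$ is a neighborhood of $0$.

Consider an array satisfying \eqref{eq:rows}. After passing to a subsequence in
each row, we may assume that each row converges in the compact group $\T^\omega$.
Then $z_{i,k}:=x_{i,2k}-x_{i,2k+1}$ tends to $0$ in $\T^\omega$ as $k\to\infty$.
Discarding some of these pairs, we may also assume that $\Phi(z_{i,k})$ tends to a
limit $c_i$. By Lemma \ref{lem:Phi}(iii),
\[
\lim_{k\to\infty}\Phi(x+z_{i,k})=c_i\,\Phi(x)\qquad\text{for all }x\in G,\ i<N.
\]
Applying this $N$ times in the same row, and using \eqref{eq:rows}, we get
\[
c_i^N=\lim_{k_0}\cdots\lim_{k_{N-1}}\Phi(z_{i,k_0}+\dots+z_{i,k_{N-1}})
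\ge1-\varepsilon .
\]
Applying it once in each row, we get
\[
\lim_{k_0}\cdots\lim_{k_{N-1}}\Phi(z_{0,k_0}+\dots+z_{N-1,k_{N-1}})
=\prod_{i<N}c_i\ge1-\varepsilon .
\]
Hence one of the latter sums belongs to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
Let $H$ be saturated and Polishable. Let $|x|$ be the distance from $x$ to $0$ in a
complete invariant metric for its Polish topology. We may assume $|x|\ge\|x\|$.
The first step is a uniform separation property. If it fails, we glue random bumps
into a measure which violates saturation.

\begin{claim}\label{cl:uniform}
For every $\varepsilon>0$ there is $\eta>0$ such that for every $\theta>0$ there
is $\delta>0$ with the following property. For all finite sets
$K\subseteq\{x\in H:|x|\le\delta\}$ and $L\subseteq\{x\in H:|x|\ge\varepsilon\}$,
some $P\in\cP$ satisfies $P\ge1-\theta$ on $K$ and $P\le1-\eta$ on $L$.
\end{claim}

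\begin{proof}
Suppose that this fails for $\varepsilon$. For $\eta_k:=2^{-k-3}$, pick
$\theta_k>0$ for which no $\delta$ works, and an integer
$N_k\ge2/(\theta_k\eta_k)$. Let $K_k,L_k$ witness the failure of
$\delta_k:=2^{-k}/N_k$. We may take both sets nonempty. For every $P\in\cP$ there
is $(x,y)\in K_k\times L_k$ with
\[
(1-P(y))-\tfrac2{\theta_k}(1-P(x))\le\eta_k,
\]
because either $P(x)<1-\theta_k$ for some $x$, or $P(y)>1-\eta_k$ for some $y$. As
$P$ ranges over $\cP$, the left side describes a convex subset of
$\R^{K_k\times L_k}$ which misses the open set
$(\eta_k,\infty)^{K_k\times L_k}$. Separating these sets and taking marginals, we
find probability measures $\kappa_k$ on $K_k$ and $\lambda_k$ on $L_k$ such that
\[
\int(1-\cos2\pi ny)\,d\lambda_k(y)\le\eta_k+
\tfrac2{\theta_k}\int(1-\cos2\pi nx)\,d\kappa_k(x)\qquad(n\in\Z).
\]

Let $X_k$ and $Y_k$ be samples from $\kappa_k$ and $\lambda_k$, each multiplied by
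an independent factor which equals $-1,0,1$ with probabilities
$\frac14,\frac12,\frac14$. The Fourier transforms $\alpha_k$ and $\beta_k$ of their
laws take values in $[0,1]$, and
\begin{equation}\label{eq:ab}
1-\beta_k(n)\le\eta_k\big(1+N_k(1-\alpha_k(n))\big).
\end{equation}
Take $N_k$ copies of $X_k$ for each $k$, all independent. Their sum converges in
$H$, since $\sum_kN_k\delta_k<\infty$. Its law $\sigma$ satisfies $\sigma(H)=1$ and
$\hat\sigma=\prod_k\alpha_k^{N_k}$.

Next, $N_k(1-\alpha_k(1))\le2\pi^2$, so \eqref{eq:ab} gives
$\sum_k\EE\|Y_k\|^2<\infty$. Take the $Y_k$ independent. Lifting them to symmetric
variables in $[-\frac12,\frac12]$, we see that $Y:=\sum_kY_k$ converges almost
surely in $\T$. Its law $\rho$ satisfies $\hat\rho=\prod_k\beta_k$.

If $\hat\sigma(n)\ge1/e$, then $N_k(1-\alpha_k(n))\le1$ for all $k$, and
\eqref{eq:ab} gives $\hat\rho(n)\ge1-\sum_k2\eta_k=\frac12$. Hence
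$\nu:=\sigma-\sigma*\rho$ satisfies
$0\le\hat\nu=\hat\sigma(1-\hat\rho)\le\frac12$. Since $\nu(H)=1-\rho(H)$,
saturation yields $\rho(H)\ge\frac12$. But $\{Y\in H\}$ is a tail event, so
$\rho(H)=1$.

We conclude as in the It\^o--Nisio theorem \cite{IN}. Choose a compact subset $C$
of the Polish group $H$ with $\rho(C)>\frac78$. Let $Y_k'$ be an independent copy
of $Y_k$. Both $Y$ and $Y-Y_k+Y_k'$ have law $\rho$, so $Y_k-Y_k'\in C-C$ with
probability at least $\frac34$. With probability $\frac12$, exactly one of
$Y_k,Y_k'$ vanishes, and then $|Y_k-Y_k'|\ge\varepsilon$. So, with probability at
least $\frac14$, the difference $Y_k-Y_k'$ lies in
$\{z\in C-C:|z|\ge\varepsilon\}$. This is a compact subset of $\T\setminus\{0\}$,
whereas $Y_k-Y_k'\to0$ in $\T$ in probability, a contradiction.
\end{proof}

Fix $\varepsilon>0$, take $\eta$ from Claim \ref{cl:uniform}, and let $\delta$
correspond to $\theta:=\eta/16$. By compactness of $[-1,1]^H$, there is a real
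positive definite function $P$ on $H$, possibly discontinuous, with $P(0)=1$,
$P(x)\ge1-\theta$ for $|x|\le\delta$, and $P(x)\le1-\eta$ for $|x|\ge\varepsilon$.
Let $U$ be the associated unitary representation and $v$ its cyclic vector, so that
$\|U_xv-v\|^2=2-2P(x)$.

To obtain continuity we use the usual minimal norm argument. For $s>0$, let $v_s$
be the element of least norm in the closed convex hull $C_s$ of
$\{U_xv:|x|\le s\}$. Then
\begin{equation}\label{eq:min}
\|w-v_s\|^2\le\|w\|^2-\|v_s\|^2\qquad(w\in C_s).
\end{equation}
The norms $\|v_s\|\le1$ increase as $s\downarrow0$. By \eqref{eq:min}, $v_s$
converges to some $v_0\in C_\delta$, and so $\|v_0-v\|\le\sqrt{2\theta}$. If
$|x|\le s$, then $U_xv_s\in C_{2s}$, hence
$\|U_xv_s-v_{2s}\|^2\le\|v_s\|^2-\|v_{2s}\|^2$, which tends to $0$ with $s$. It
follows that $U_xv_0\to v_0$ as $|x|\to0$. Thus $U$ is strongly continuous on the
cyclic subspace of $v_0$, and this subspace is separable. For
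$|x|\ge\varepsilon$,
\[
\|U_xv_0-v_0\|\ge\sqrt{2\eta}-2\sqrt{2\theta}=\tfrac12\sqrt{2\eta}.
\]
The direct sum of these cyclic representations for
$\varepsilon=1,\frac12,\frac13,\dots$ is a topological embedding.
\end{proof}

Two lemmas precede the proof of Theorem \ref{thm:lattice}. Put
$b_n:=q_{n+1}/q_n=2^{2n+1}$. Let $\Lambda$ be the group of real sequences $a$ with
$b_na_n\in\Z$ for all $n$ and $a_n=O(n)$. Define a homomorphism
$\Pi:\Lambda\to\T$ by $\Pi(a):=\sum_na_n/q_n$. Since $q_na_j/q_j\in\Z$ for $j<n$,
\begin{equation}\label{eq:digit}
q_n\Pi(a)=a_n+\sum_{j>n}a_j\frac{q_n}{q_j}\quad\text{in }\T.
\end{equation}
Let $\Lambda_0:=\{a\in\Lambda:\|a\|_\infty\le\frac12\}$.

\begin{lemma}\label{lem:digits}
Let $E$ be a sequence space.
\begin{enumerate}
\item We have $\Pi[\Lambda_0]=\T$. For $a\in\Lambda_0$, $\Pi(a)\in\sH(E)$ if and
only if $a\in E$, and then $\frac15\|a\|_E\le|\Pi(a)|_E\le2\|a\|_E$.
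\item The subgroup $\sH(E)$ is proper and Polishable, with metric $|x-y|_E$. It is
$\sigma$-compact in $\T$ if $E=\ell^p(\ell^r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $x_0\in[-\frac12,\frac12]$, write recursively $b_nx_n=k_n+x_{n+1}$ with
$k_n\in\Z$ and $|x_{n+1}|\le\frac12$. As $b_n$ is even, $a:=(k_n/b_n)$ lies in
$\Lambda_0$, and $\Pi(a)=x_0$. Next,
$\sum_n\sum_{j>n}q_n/q_j\le\frac87\sum_nb_n^{-1}<\frac45$. By \eqref{eq:digit}, for
$a\in\Lambda_0$ the sequences $(\|q_n\Pi(a)\|)$ and $(|a_n|)$ differ by a sequence
of $\ell^1$-norm at most $\frac45\|a\|_\infty$. The other assertions follow.

(ii) The subgroup is proper by (i), and $|x|_E\ge\|x\|$ because $q_0=1$. By (i),
the points $\Pi(a)$ with $a\in\Lambda_0$ finitely supported are dense. If
$\sum_k|x_{k+1}-x_k|_E<\infty$, then $x_k$ tends to some $x$ in $\T$, and
$\|q_n(x-x_k)\|\le\sum_{l\ge k}\|q_n(x_{l+1}-x_l)\|$ for all $n$. So $x\in\sH(E)$
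and $|x-x_k|_E\to0$, which proves completeness. For $E=\ell^p(\ell^r)$, the formula
for $|x|_E$ defines a lower semicontinuous function $\T\to[0,\infty]$ which is
finite exactly on $\sH(E)$.
\end{proof}

The next lemma is essentially folklore.

\begin{lemma}\label{lem:weights}
For a sequence space $E$, the following are equivalent\textup{:}
\begin{enumerate}[label={\rm(\alph*)}]
\item $E$ embeds into $L^0$\textup{;}
\item there are real random variables $g_n$ such that $E$ is the set of all
$a\in\R^\omega$ with $\sum_na_n^2g_n^2<\infty$ almost surely\textup{;}
\item there are Borel functions $\xi_n:[0,1]\to[1,\infty)$ such that
$\sum_n\xi_na_n^2$ converges almost everywhere if $a\in E$, and diverges almost
everywhere if $a\notin E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) $\Rightarrow$ (b). Let $J$ be an embedding and $g_n:=Ju_n$. If $a\in E$, then
$\sum_na_ng_n$ converges unconditionally in probability. By Orlicz's theorem, the
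terms of such a series are almost surely square summable, see \cite{KW}.
Conversely, suppose that $\sum_na_n^2g_n^2<\infty$ almost surely. By Fubini's
theorem, $\sum_n\pm a_ng_n$ converges almost surely for almost every choice of
signs. For such a choice $\sum_n\pm a_nu_n$ converges in $E$, so $a\in E$.

(b) $\Rightarrow$ (a) and (c). There is $c>0$ with $\PP(|g_n|\ge c)\ge c$ for all
large $n$. Otherwise $\sum_kg_{n_k}^2<\infty$ almost surely along a subsequence,
contradicting $E\subseteq c_0$. Given $a\in E$, integrate $\sum_na_n^2g_n^2$ over
an event of probability greater than $1-c/2$ on which it is bounded. This gives
$a\in\ell^2$. So we may replace $g_n$ by $(1+g_n^2)^{1/2}$ and assume $g_n\ge1$.

Put $S(a):=(\sum_na_n^2g_n^2)^{1/2}$. By Fatou's lemma, $\EE\min\{1,S(a)\}$ is a
complete $F$-norm on $E$, for which the coordinates are continuous. By the closed
graph theorem it induces the norm topology. Let $\gamma_n$ be standard Gaussian
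variables, independent of each other and of $(g_n)$. Then
$Ja:=\sum_na_ng_n\gamma_n$ has the law of $S(a)\gamma_0$, so $J$ is an embedding.

Since the two topologies agree, there are $c_j>0$, with $c_0=1$, such that
$\PP(c_jS(a)^2>2^{-j})\le2^{-j}$ whenever $\|a\|_E\le1$. Realize on $[0,1]$
independent copies $(g_n^{(j)})_n$ of the sequence $(g_n)$, and put
$\xi_n:=\sum_jc_j(g_n^{(j)})^2$. If $a\in E$, then $\sum_n\xi_na_n^2<\infty$ almost
everywhere by the Borel--Cantelli lemma. In particular, each $\xi_n$ is finite
outside a null set, where we redefine it as $1$. If $a\notin E$, then
$\PP(S(a)=\infty)>0$, so almost surely one of the copies gives a divergent series.

(c) $\Rightarrow$ (b) is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Write $H:=\sH(E)$. The implication \ref{L1} $\Rightarrow$ \ref{L2} is Theorem
\ref{thm:unitary}, \ref{L4} $\Rightarrow$ \ref{L5} is trivial, and \ref{L5}
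$\Rightarrow$ \ref{L2} follows from Lemma \ref{lem:Phi}(i),(iv).

\medskip
\ref{L2} $\Rightarrow$ \ref{L3}. Let $x\mapsto f_x$ embed $H$ into
$L^0([0,1],S^1)$. Write $f_{1/q_{n+1}}=\chi(\vartheta_n)$ with
$|\vartheta_n|\le\frac12$, and put $g_n:=b_n\vartheta_n$. For finitely supported
$a\in\Lambda$ we have $f_{\Pi(a)}=\chi(\sum_na_ng_n)$. By Lemma \ref{lem:weights},
it suffices to show that
\begin{equation}\label{eq:Eg}
a\in E\iff\sum_na_n^2g_n^2<\infty\text{ almost everywhere.}
\end{equation}

First let $a\in\Lambda_0$. Suppose that the series in \eqref{eq:Eg} converges
almost everywhere. After changing the signs of some $a_n$, we may assume that
$\sum_na_ng_n$ does too. Then $\Pi(a\one_{[M,N)})\to0$ in $H$ as $M,N\to\infty$. By
Lemma \ref{lem:digits}(i), $\|a\one_{[M,N)}\|_E\to0$, so $a\in E$.

Conversely, suppose that $a\in E$. For $k\in\omega$ and $|\vartheta|\le\frac12$,
put $F_k(\vartheta):=|\frac1{k+1}\sum_{j=0}^k\chi(j\vartheta)|^2$. This is the mean
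of $\chi((j-j')\vartheta)$ for independent uniform $j,j'\in\{0,\dots,k\}$. We have
\begin{equation}\label{eq:fejer}
1-F_k(\vartheta)\ge\min\{\tfrac12,k^2\vartheta^2\}.
\end{equation}
Indeed, if $k|\vartheta|\le\frac12$, then the left side is at least
$8\vartheta^2k(k+2)/6$. Otherwise $k\ge2$ and
$F_k(\vartheta)\le(k\sin\frac\pi{2k})^{-2}\le\frac12$.

Let $k_n:=b_n|a_n|$ and $a_n':=(j_n-j_n')/b_n$, with $j_n,j_n'$ independent and
uniform in $\{0,\dots,k_n\}$. Then
$|\Pi(a'\one_{[M,N)})|_E\le2\|a\one_{[M,\infty)}\|_E$, which tends to $0$ as
$M\to\infty$. Averaging $f_{\Pi(a'\one_{[M,N)})}$ over $a'$ and letting
$N\to\infty$, we obtain
\[
\lim_{M\to\infty}\int_0^1\prod_{n\ge M}F_{k_n}(\vartheta_n)=1.
\]
So $\sum_n(1-F_{k_n}(\vartheta_n))<\infty$ almost everywhere. By \eqref{eq:fejer},
the same holds for $\sum_nk_n^2\vartheta_n^2=\sum_na_n^2g_n^2$.

Thus \eqref{eq:Eg} holds on $\Lambda_0$. Its two sides define solid vector spaces,
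both containing $(1/b_n)$. By rounding and scaling, they contain the same bounded
sequences. Neither contains an unbounded sequence, since it would then contain the
indicator of an infinite set. This proves \eqref{eq:Eg}.

\medskip
\ref{L3} $\Rightarrow$ \ref{L1}. Take $(\xi_n)$ as in Lemma \ref{lem:weights}(c).
Since $\exp(-c(1-\cos2\pi qx))$ belongs to $\cP$ for $c\ge0$ and $q\in\omega$, so
does
\[
P_{l,N}(x):=\int_0^1\exp\Big(-\frac1l\sum_{n<N}\xi_n(y)(1-\cos2\pi q_nx)\Big)dy.
\]
We have $\lim_l\lim_NP_{l,N}=\one_H$, so $(\ast)$ applies.

\medskip
\ref{L3} $\Rightarrow$ \ref{L4}. With $(\xi_n)$ as above, put
$s_n:=\xi_n^{-1/2}\le1$. Since $((n+1)^{-2})\in E$, we have $1/s_n(y)=O(n^2)$ for
almost every $y$. Let $y$ be uniform in $[0,1]$, let $\gamma_n$ be standard
Gaussian variables, all independent, and set
\[
G_n:=h_n(y)+s_n(y)\gamma_n,\qquad\text{where }
h_n(y):=\begin{cases}y/4&\text{if $n$ is even,}\\ y^2/4&\text{if $n$ is odd.}
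\end{cases}
\]
The shifts $h_n$ will allow us to recover $y$. For a real sequence $g$ with
$g_n=O(n)$, put $\widetilde\Pi(g):=\Pi((\lfloor b_ng_n\rfloor/b_n)_n)$. By
\eqref{eq:digit},
\begin{equation}\label{eq:error}
\|q_n\widetilde\Pi(g)-g_n\|=O(n4^{-n}).
\end{equation}
Let $\mu$ be the law of $Z:=\widetilde\Pi(G)$. Fix $t=\Pi(\tau)$ with
$\tau\in\Lambda_0$. Then $\mu_t$ is the law of $Z+t=\widetilde\Pi(G+\tau)$.

If $t\in H$, then $\sum_n\tau_n^2/s_n(y)^2<\infty$ for almost every $y$. By
Kakutani's theorem \cite{Kak}, the conditional laws of $G$ and $G+\tau$ given such
a $y$ are equivalent. Hence $\mu_t\sim\mu$.

Now let $t\notin H$. We look for a Borel set $B$ such that $Z\in B$ and
$Z+t\notin B$ almost surely. The conditional mean of $\chi(G_n)$ is
\[
z_n(y):=\chi(h_n(y))\,e^{-2\pi^2s_n(y)^2},\qquad\text{so }|z_n(y)|\ge e^{-2\pi^2}.
\]
Let $I\subseteq\omega$ be an infinite set whose elements have the same parity, and
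write $h_I:=h_n$ for $n\in I$. Put $S_N(x):=\sum_{n\in I,\,n<N}\chi(q_nx)$, and
define $\Theta_I(x)\in\T$ by $\chi(\Theta_I(x))=\lim_NS_N(x)/|S_N(x)|$ when this
limit exists. Suppose that $\tau_n\to\alpha$ along $I$. By \eqref{eq:error} and the
strong law of large numbers, applied conditionally on $y$, almost surely
\begin{equation}\label{eq:Theta}
\Theta_I(Z)=h_I(y)\qquad\text{and}\qquad\Theta_I(Z+t)=h_I(y)+\alpha.
\end{equation}

\textsc{Case 1}: $\tau_n\not\to0$. Choose an infinite set $I$ of even numbers and
an infinite set $I'$ of odd numbers, along which $\tau_n$ has limits
$\alpha,\beta\in[-\frac12,\frac12]$, not both zero. Let $B$ be the set of $x$ such
that $(\Theta_I(x),\Theta_{I'}(x))$ lies on the arc
$\{(v/4,v^2/4):0\le v\le1\}$. By \eqref{eq:Theta}, almost surely $Z\in B$, while
$Z+t\in B$ forces $(y+4\alpha)^2=y^2+4\beta$. This equation has at most one
solution $y$.

\textsc{Case 2}: $\tau_n\to0$. By \eqref{eq:Theta}, there is a Borel map
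$\hat y:\T\to[0,1]$ with $\hat y(Z)=\hat y(Z+t)=y$ almost surely. We use a test of
the kind applied by Peyri\`ere \cite{Pey} to Riesz products. Define the following
functions of $y$:
\[
w_n:=\frac{z_n(\chi(\tau_n)-1)}{s_n},\qquad
c_n:=\frac{\bar w_n}{1+\sum_{j\le n}|w_j|^2}.
\]
Since $\tau\notin E$, we have $\sum_n|w_n|^2=\infty$ almost everywhere. There, by
the Abel--Dini theorem, $\sum_n|c_n|^2<\infty$ and $\sum_nc_nw_n=\infty$. Let $B$
be the set of $x$ for which
\[
\sum_n\frac{c_n}{s_n}\big(\chi(q_nx)-z_n\big)
\]
converges, where $c_n,s_n,z_n$ are evaluated at $\hat y(x)$. Put
$\zeta_n:=(\chi(G_n)-z_n)/s_n$. By \eqref{eq:error} and $1/s_n=O(n^2)$, up to
absolutely convergent errors this series equals
\[
\sum_nc_n\zeta_n\quad\text{at }x=Z,\qquad
\sum_n\big(c_n\chi(\tau_n)\zeta_n+c_nw_n\big)\quad\text{at }x=Z+t.
\]
Given $y$, the $\zeta_n$ are independent and centered, with variance at most
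$4\pi^2$. So almost surely the first series converges and the second diverges.
\end{proof}

\begin{lemma}\label{lem:pr}
If $1\le p\le r\le2$, then $\ell^p(\ell^r)$ embeds into $L^0$.
\end{lemma}

\begin{proof}
Let $U_i,V_n$ be independent and uniform in $(0,1)$. For $0<s<1$ and $c\ge0$, the
mean of $\min\{1,cU_0^{-1/s}\}$ lies between $\min\{1,c^s\}$ and
$\min\{1,c^s\}/(1-s)$. Hence, for $c_i\ge0$, the series $\sum_ic_iU_i^{-1/s}$
converges almost surely if $\sum_ic_i^s<\infty$, and diverges almost surely
otherwise.

For $n\in A_i$ put $g_n:=U_i^{-1/p}V_n^{-1/r}$, omitting the first factor if $p=r$
and the second if $r=2$. Apply the preceding fact to $(V_n)$ with $s=r/2$,
conditionally on $(U_i)$, and then to $(U_i)$ with $s=p/r$; the step for an omitted
factor is not needed. This verifies Lemma \ref{lem:weights}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Put $E:=\ell^p(\ell^r)$. By Lemmas \ref{lem:digits} and \ref{lem:pr} and Theorem
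\ref{thm:lattice}, $\sH_{p,r}$ is proper, $\sigma$-compact, Polishable and
saturated, and item (i) holds.

We show that the diagonal property fails for $V:=\{x:|x|_E<1\}$. Let $W$ be a
neighborhood of $0$, and pick $\delta\in(0,1)$ with
$\{x:|x|_E\le\delta\}\subseteq W$. As $p<r$, there is $N$ with
$\delta N^{1/p-1/r}\ge20$. Choose $\lambda=2^{-l}$ such that
$\delta/4<\lambda(2N)^{1/r}\le\delta/2$. For $i<N$, let $(n_{i,j}:j\in\omega)$
enumerate $A_i\cap[l,\infty)$, and put $x_{i,j}:=\Pi(\lambda u_{n_{i,j}})$.

By Lemma \ref{lem:digits}(i), each sum in \eqref{eq:rows} has norm at most
$2\lambda(2N)^{1/r}\le\delta$, so it lies in $W$. On the other hand, for all
$j_i<j_i'$,
\[
\Big|\sum_{i<N}(x_{i,j_i}-x_{i,j_i'})\Big|_E\ge\tfrac15\lambda2^{1/r}N^{1/p}
>\tfrac\delta{20}N^{1/p-1/r}\ge1.
\]

By Theorem \ref{thm:diagonal}, $\sH_{p,r}$ does not embed into a countable product
of eigenvalue groups. Suppose that $\sH_{p,r}=\bigcap_n\se(T_n)$ with all $T_n$
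ergodic. The diagonal map identifies it with a closed subgroup of
$\prod_n\se(T_n)$. By uniqueness of the Polish topology, this map is a topological
embedding, a contradiction. In particular, $\sH_{p,r}$ is not an eigenvalue group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
We place one Polish group in $\T$ through two systems of coordinates. The model is
the classical fact that $\ell^1$ has nonisomorphic preduals, namely $c_0$ and the
spaces $C(K)$ with $K$ countable, compact and of infinite rank.

\medskip
\textsc{The Polish group.} Consider the disjoint union of the trees
$\omega^{\le h}$, $h\in\omega$, and put $w(s):=2^{-h}$ for every node $s$ of the
$h$th tree. Identify the set of nodes with $\omega$, in such a way that every node
comes after its parent. Let
\[
G_1:=\Big\{g\in\Z^\omega:\|g\|_w:=\sum_sw(s)|g(s)|<\infty\Big\},
\]
a Polish group under $\|\cdot\|_w$. For $k\in\Z^\omega$, put
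\[
\psi_n(k):=\sum_{s\le n}w(s)\Big|k(s)-
\sum_{\substack{s'\le n\\ s'\text{ child of }s}}k(s')\Big|.
\]
By the triangle inequality, $\psi_n$ increases with $n$. Let $\psi:=\lim_n\psi_n$
and $G_2:=\{k\in\Z^\omega:\psi(k)<\infty\}$.

An element $g\in G_1$ has finite support on each tree. So we may define
$(\Sigma g)(s)$ as the sum of $g$ over $s$ and all its descendants.

\begin{claim}\label{cl:iso}
The map $\Sigma$ is an isomorphism of $G_1$ onto $G_2$, and
$\psi(\Sigma g)=\|g\|_w$.
\end{claim}

\begin{proof}
For $k=\Sigma g$, the expressions inside the absolute values in $\psi_n(k)$ are
sums of $g$ over pairwise disjoint sets. The one indexed by $s$ involves only the
tree of $s$, and it equals $g(s)$ for large $n$. Hence $\psi(\Sigma g)=\|g\|_w$.

Conversely, let $k\in G_2$. If $A$ is a finite subset of one level of the $h$th
tree, then telescoping gives $2^{-h}\sum_{s\in A}|k(s)|\le\psi_n(k)$ for
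$n\ge\max A$. So $k$ has finite support on each tree. Put
$g(s):=k(s)-\sum_{s'\text{ child of }s}k(s')$. Then $\|g\|_w\le\psi(k)$ by Fatou's
lemma, and $\Sigma g=k$.
\end{proof}

The term $s=n$ of $\psi_n$ shows that $w(n)|k(n)|\le\psi(k)$. Thus both $G_1$ and
$G_2$ are subgroups of $D_0:=\{k\in\Z^\omega:\sup_nw(n)|k(n)|<\infty\}$.

\medskip
\textsc{The embedding.} Put $R_n:=2^n\sum_{j\le n}1/w(j)$, and let
$D\supseteq D_0$ be the set of $k\in\Z^\omega$ with $|k(n)|\le R_n$ for all large
$n$. Choose positive reals $\alpha_0,\rho_0,\alpha_1,\rho_1,\dots$, in this order,
so that $1,\alpha_0,\alpha_1,\dots$ are rationally independent,
$\rho_{n+1}\le\rho_n/2$, $R_{n+1}\alpha_{n+1}\le2^{-n-1}\rho_n$, and
\begin{equation}\label{eq:sep}
\Big\|\sum_{j\le n}v_j\alpha_j\Big\|>4\rho_n\quad
\text{for all nonzero }v\in\Z^{n+1}\text{ with }\max_j|v_j|\le2R_{n+1}.
\end{equation}
Define $\iota:D\to\T$ by $\iota(k):=\sum_jk(j)\alpha_j$. For $k\in D$ and large
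$n$,
\begin{equation}\label{eq:tail}
\sum_{j>n}|k(j)|\alpha_j\le2^{-n}\rho_n.
\end{equation}
By \eqref{eq:sep} and \eqref{eq:tail}, $\iota$ is injective. Since
$\sum_j\alpha_j/w(j)<\infty$, it restricts to continuous homomorphisms on
$(G_1,\|\cdot\|_w)$ and on $(G_2,\psi)$. By Claim \ref{cl:iso},
\[
H':=\iota[G_1]\qquad\text{and}\qquad H:=\iota[G_2]
\]
are topologically isomorphic Polishable subgroups. For each $C>0$, the set
$\{\psi\le C\}$ is compact in the product topology of $\Z^\omega$, and $\iota$ is
continuous on it for that topology. Hence $H$ is $\sigma$-compact.

Let $\varphi:\Z^{n+1}\to[0,1]$ be positive definite with $\varphi(0)=1$. We
transplant it to $\T$ by setting
\[
P_n[\varphi](x):=\sum_{v\in\Z^{n+1}}\varphi(v)
\prod_{j\le n}\Big(1-\frac{|v_j|}{R_n}\Big)_+\cdot
\Big(1-\frac{\|x-\sum_{j\le n}v_j\alpha_j\|}{\rho_n}\Big)_+ .
\]
By \eqref{eq:sep}, at most one term is nonzero at each $x$. The function
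$P_n[\varphi]$ is the convolution of a triangle function with the image in $\T$ of
a finitely supported positive definite function on $\Z^{n+1}$. So its Fourier
coefficients are nonnegative, and $P_n[\varphi]\in\cP$. Write $P_n:=P_n[1]$, so
that $0\le P_n[\varphi]\le P_n\le1$.

\begin{claim}\label{cl:transplant}
(a) If $k\in D_0$, then $\sum_n(1-P_n(\iota(k)))<\infty$.

(b) If $P_n(x)>0$ for all $n\ge n_0$, then $x=\iota(k)$ for some $k\in D$, and
$P_n[\varphi](x)=\varphi(k(0),\dots,k(n))P_n(x)$ for all $n\ge n_0$ and all
$\varphi$.
\end{claim}

\begin{proof}
(a) Let $w(j)|k(j)|\le C$ for all $j$. By \eqref{eq:tail} and the choice of $R_n$,
the term $v=(k(0),\dots,k(n))$ is at least $(1-C2^{-n})(1-2^{-n})$ for large $n$.

(b) For $n\ge n_0$, let $v^n$ index the nonzero term of $P_n(x)$. Then
\[
\Big\|\sum_{j\le n}(v^{n+1}_j-v^n_j)\alpha_j\Big\|
\le\rho_n+\rho_{n+1}+R_{n+1}\alpha_{n+1}\le3\rho_n.
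\]
By \eqref{eq:sep}, $v^{n+1}$ extends $v^n$. The union $k$ of these vectors is as
required.
\end{proof}

\textsc{$H'$ is an eigenvalue group and $H$ is saturated.} Recall that
$v\mapsto e^{-|\ell(v)|}$ is positive definite for every real linear form $\ell$.
Put $\varphi_n(v):=e^{-w(n)|v_n|}$. Claim \ref{cl:transplant} and the injectivity
of $\iota$ give
\[
H'=\Big\{x\in\T:\sum_n\big(1-P_n[\varphi_n](x)\big)<\infty\Big\}.
\]
Expanding each term in a cosine series shows that $H'$ is an $H_2$-group. By
\ref{F2}, it is an eigenvalue group.

Similarly, $e^{-\psi_N/l}$ is positive definite on $\Z^{N+1}$, and
\[
\lim_{l\to\infty}\lim_{M\to\infty}\lim_{N\to\infty}
P_N[e^{-\psi_N/l}](x)\prod_{M\le n<N}P_n(x)=\one_H(x).
\]
Indeed, if $P_n(x)=0$ infinitely often, then the inner limit is $0$. Otherwise
$x=\iota(k)$ with $k\in D$, and the inner limit is
$e^{-\psi(k)/l}\prod_{n\ge M}P_n(x)$. This vanishes if $k\notin G_2$. If
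$k\in G_2$, the two outer limits give $1$ by Claim \ref{cl:transplant}(a). So $H$
is saturated by $(\ast)$.

\medskip
\textsc{$H$ is not of the form $\se(T)$.} Suppose that $H=\se(T)$, and write
$|\iota(k)|:=\psi(k)$. By Lemma \ref{lem:Phi}(i) and uniqueness of the Polish
topology, we can choose first $\eta>0$ and then $l\in\omega$ so that, for $x\in H$,
\[
|x|\ge2\ \Rightarrow\ \EE(1-\Phi_x)\ge3\eta,\qquad
|x|\le2^{-l}\ \Rightarrow\ \EE(1-\Phi_x)\le\eta/2.
\]
Fix $h>\max\{l,4^l/\eta\}$. For a node $s$ of the $h$th tree, put
$x_s:=\iota(2^{h-l}\Sigma\one_{\{s\}})$. Then $|x_s|=2^{-l}$. If $s'$ is a child of
$s$, then
\[
|x_{s'}-x_s|=2^{1-l}\qquad\text{and}\qquad x_{s'}-x_s=2^{h-l}\alpha_{s'}.
\]
This difference tends to $0$ in $\T$ as $s'$ runs through the children of $s$. By
Lemma \ref{lem:Phi}(iii), we can therefore choose a branch $s_0,\dots,s_h$,
starting at the root, such that the increments $z_j:=x_{s_j}-x_{s_{j-1}}$ satisfy
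\[
\EE\big|\Phi_{x_{s_j}}-\Phi_{x_{s_{j-1}}}\Phi_{z_j}\big|\le\frac\eta{2h}
\qquad(1\le j\le h).
\]
It follows that $\EE\prod_j\Phi_{z_j}\ge\EE\Phi_{x_{s_h}}-\eta/2\ge1-\eta$. So
$\prod_j\Phi_{z_j}\ge\frac12$ with probability at least $1-2\eta$. On this event
$\sum_j(1-\Phi_{z_j})\le\log2\le1$, and Lemma \ref{lem:Phi}(ii) gives
$\sum_j(1-\Phi_{2^lz_j})\le4^l$. Since $|2^lz_j|=2$ for each $j$, we conclude that
\[
3\eta h\le\EE\sum_{j=1}^h\big(1-\Phi_{2^lz_j}\big)\le4^l+2\eta h,
\]
contrary to the choice of $h$.

By Lemma \ref{lem:Phi}(iv), $H$ is not a group of quasi-invariance either. In
particular, $H\ne\T$.
\end{proof}

\section{Proofs of Results from Section \ref{sec:ex}}\label{sec:proofsex}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
The first assertion is Lemma \ref{lem:digits}(ii). Put $E:=\ell^p(\ell^r)$.

(i) Sufficiency follows from Lemma \ref{lem:pr} and Theorem \ref{thm:lattice}.
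Conversely, let $\sH_{p,r}$ be saturated. By Theorem \ref{thm:lattice}, there are
weights $\xi_n\ge1$ as in Lemma \ref{lem:weights}(c). Then $E\subseteq\ell^2$, so
$r\le2$. Suppose that $r<p$.

Choose integers $N_k$ with $N_k^{1/p-1/r}\le2^{-k}$, disjoint sets
$I_k\subseteq\omega$ of size $N_k$, and sets $B_i\subseteq A_i$ of size $N_k^2$ for
$i\in I_k$. Put $\lambda_k:=N_k^{-1/r}$. Independently for each $k$, define two
random finitely supported vectors. The vector $a^k$ equals $\lambda_k$ at one
uniformly chosen point of each $B_i$, $i\in I_k$, these points being independent.
For $c^k$, choose $i\in I_k$ uniformly and then $N_k$ independent uniform points of
$B_i$, and let $c^k$ equal $\lambda_k$ at these points. Both vectors vanish
elsewhere. Then $\|a^k\|_E\le2^{-k}$. With probability at least $\frac12$ the
points chosen for $c^k$ are distinct, and then $\|c^k\|_E=1$.

Fix $y$, write $Q_y(a):=\sum_n\xi_n(y)a_n^2$, and let $m_i$ be the mean of
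$e^{-\lambda_k^2\xi_n(y)}$ over $n\in B_i$. By the inequality between arithmetic
and geometric means,
\[
\EE e^{-Q_y(a^k)}=\prod_{i\in I_k}m_i\le\frac1{N_k}\sum_{i\in I_k}m_i^{N_k}
\le\EE e^{-Q_y(c^k)}.
\]
Multiply these inequalities over $k\ge K$ and integrate in $y$. Since $\sum_ka^k$
always belongs to $E$, the left side tends to $1$ as $K\to\infty$. So does the
right side. Hence $Q_y(\sum_kc^k)<\infty$ for almost every $y$, almost surely, that
is, $\sum_kc^k\in E$ almost surely. But the $c^k$ are disjointly supported, and
almost surely infinitely many of them have norm $1$, a contradiction.

(ii) If $\sH_{p,r}$ is an eigenvalue group, then $p\le r\le2$ by \ref{F1} and (i),
and $p=r$ by Theorem \ref{thm:first}. The converse is known, and we recall the
reason. For $p\le2$, the binomial series gives
$(1-\cos2\pi x)^{p/2}=\sum_{j\ge1}|\binom{p/2}j|(1-\cos^j2\pi x)$, which has the
form $1-P(x)$ with $P\in\cP$. Hence $\sH_{p,p}=\{x:\sum_n(1-P(q_nx))<\infty\}$ is
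an $H_2$-group, and \ref{F2} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
Countable subgroups are eigenvalue groups, so they are saturated by \ref{F1}.
Suppose that $H=\{x:\|a_nx\|\to0\}$ is proper, uncountable and saturated. We may
assume $a_0=1$, so that its Polish topology is given by $|x|:=\sup_n\|a_nx\|$. By
\cite[Theorem 2.19]{Leo}, a proper uncountable characterized subgroup is not
$F_\sigma$. Hence $H$ is not locally compact.

By Theorem \ref{thm:unitary}, there is an embedding $x\mapsto f_x$ of $H$ into
$L^0([0,1],S^1)$. Choose $\theta>0$ and then $\delta\in(0,\frac1{16})$ so that
\[
\operatorname{Re}\textstyle\int f_x>1-3\theta\ \Rightarrow\ |x|<\tfrac18,\qquad
|x|\le3\delta\ \Rightarrow\ \operatorname{Re}\int f_x\ge1-\theta.
\]
The ball of radius $\delta$ contains an infinite uniformly separated set. Taking
differences along a sequence in this set which converges in $\T$, we find
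$z_j\in H$ with $z_j\to0$ in $\T$, $|z_j|\le2\delta$ and $|z_j|\to c>0$.

The vectors $(\|a_nz_j\|)_n$ belong to $c_0$ and tend to $0$ coordinatewise. After
passing to a sparse subsequence, we may thus assume that
$\sup_n\sum_j\|a_nz_j\|\le3\delta$. Then every finite sum $\sum_j\varepsilon_jz_j$
with $\varepsilon_j\in\{-1,0,1\}$ has norm at most $3\delta$. Averaging over
independent $\varepsilon_j$, with probabilities $\frac14,\frac12,\frac14$, gives
\[
\int_0^1\prod_j\frac{1+\operatorname{Re}f_{z_j}}2\ge1-\theta.
\]
So $f_{z_j}\to1$ on a set of measure at least $1-\theta$. Pick an integer $M$ with
$\frac18<Mc\le\frac14$. Then $\liminf_j\operatorname{Re}\int f_{Mz_j}\ge1-2\theta$,
while $|Mz_j|=M|z_j|>\frac18$ for large $j$. This contradicts the choice of
$\theta$.
\end{proof}

\section{Open Questions}\label{sec:open}

Theorem \ref{thm:unitary} restricts the Polish groups which can be realized as
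saturated subgroups. We do not know whether it is the only restriction.

\begin{question}
Let $G$ be a unitarily representable Polish group with a continuous injective
homomorphism into $\T$. Is there such a homomorphism with saturated image?
\end{question}

Each of our two counterexamples keeps a feature of eigenvalue groups that the other
one loses.

\begin{question}
Suppose that a $\sigma$-compact group of quasi-invariance is topologically
isomorphic to an eigenvalue group. Must it be an eigenvalue group?
\end{question}

Finally, conditions \ref{L4} and \ref{L5} of Theorem \ref{thm:lattice} can be
compared for arbitrary subgroups. The first implies $\sigma$-compactness, by
\cite[Proposition 1]{Gab}.

\begin{question}
Is every $\sigma$-compact group of quasi-invariance equal to $\sQ(\mu)$ for a
measure $\mu$ which is equivalent or singular to each of its translates?
\end{question}

\end{document}
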